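\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\z}{\zeta}
\newcommand{\Om}{\Omega}
\newcommand{\simle}{\lesssim}
\newcommand{\simge}{\gtrsim}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
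\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Doubling metric spaces and their fillings\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract} We prove a converse of the Bishop--Gromov theorem: a metric space is doubling if and only if it is biLipschitz equivalent to a subset of a space satisfying the curvature-dimension condition $\CD(0,N)$ for some finite $N$. No snowflaking is needed. The ambient space is a limit of convex subsets of smooth weighted Finsler manifolds with nonnegative $N$-Ricci curvature. Any given doubling measure on a complete space $Z$ can be made a regular measure of any sufficiently large codimension in the ambient space. Consequently, for large $p(1-\theta)$, the Besov space $B^\theta_{p,p}(Z)$ is the trace of the Newtonian space on a $\CD(0,N)$ space. The proof uses a version of Assouad's embedding theorem in which snowflaking is replaced by a field of triangular matrices.}

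\tableofcontents

\section{Introduction}

Nonnegative Ricci curvature is the classical geometric source of the doubling condition and the Poincar\'e inequality. For metric measure spaces it is expressed by the curvature-dimension condition $\CD(0,N)$ of Lott--Villani~\cite{LV} and Sturm~\cite{Sturm}. By the Bishop--Gromov inequality, every subset of a $\CD(0,N)$ space is a doubling metric space. We ask whether such subsets have any other biLipschitz invariant property. Equivalently, how regular an ambient space can one find for an arbitrary doubling space?

Assouad~\cite{Ass} showed that the ambient space can be Euclidean, provided that the metric $d$ is first replaced by a snowflake $d^s$, $0<s<1$. This destroys all rectifiable curves. If the metric is to be kept, one can still obtain an ambient space with a doubling measure and a $1$-Poincar\'e inequality. Semmes~\cite{Sem} used deformations of $\R^n$ by strong $A_\infty$ weights. Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} realized each compact doubling metric measure space as the boundary of its uniformized hyperbolic filling, and its Besov spaces as traces of Newtonian spaces on that filling. These fillings are branching graphs and have no lower curvature bound.

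Our main result is that the curvature condition itself can always be achieved.

\begin{thm}\label{thm-main}
A metric space is doubling if and only if it admits a biLipschitz embedding into a $\CD(0,N)$ space for some $N<\infty$. Both $N$ and the biLipschitz constant can be chosen to depend only on the doubling constant.
\end{thm}

We prove the following more precise statement, which also takes a measure into account.

\begin{thm}\label{thm-measure}
Let $Z$ be a complete metric space equipped with a doubling measure $\nu$. There are $\sigma_0$, $L$ and $n$, depending only on the doubling constant of $\nu$, with the following property. For every $\sigma\ge\sigma_0$ there are a $\CD(0,4\sigma)$ space $(X,d_X,\mu)$ and an $L$-biLipschitz embedding $\iota:Z\to X$ such that
\begin{equation}\label{eq-codim}
 \mu(B_X(\iota(z),r))\simeq r^\sigma\nu(B_Z(z,r))
 \quad\text{for all } z\in Z \text{ and } r>0.
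\end{equation}
The space $X$ is a pointed measured Gromov--Hausdorff limit of convex subsets of smooth reversible weighted Finsler manifolds of dimension $2n+1$ with $\Ric_{4\sigma}\ge0$.
\end{thm}

\begin{cor}\label{cor-trace}
Let $Z$, $\nu$ and $\sigma_0$ be as above. If $0<\theta<1<p<\infty$ and $p(1-\theta)\ge\sigma_0$, then $B^\theta_{p,p}(Z)$ is the trace space of the Newtonian space $N^{1,p}(X)$ on a $\CD(0,4p(1-\theta))$ space $X$, with bounded linear trace and extension operators.
\end{cor}

For this range of exponents, Corollary~\ref{cor-trace} strengthens the Poincar\'e inequality in \cite[Theorem~1.1]{BBS} to a curvature bound. The theorem in~\cite{BBS} also covers small $p(1-\theta)$, about which we make no claim.

Let us compare Theorem~\ref{thm-main} with what is known for other targets. The Heisenberg group and the Laakso spaces are doubling, but have no biLipschitz embeddings into $\R^n$, see \cite{Sem} and Laakso~\cite{Laakso}. There are such examples even among subsets of Hilbert space~\cite{OAI}, although a logarithmic loss always suffices, see Fukano~\cite{Fuk}. The Heisenberg group embeds neither into $L^1$ (Cheeger--Kleiner~\cite{CK}) nor into Alexandrov spaces (Pauls~\cite{Pauls}), and it is not itself a $\CD$ space (Juillet~\cite{Jui}). See Huang--Sun~\cite{HS} for nonembedding results with targets satisfying the Riemannian condition $\mathrm{RCD}(0,N)$. Theorem~\ref{thm-main} shows that for $\CD(0,N)$ targets there is no obstruction other than doubling. The norms we use are close to $\ell^\infty$ norms in some directions. That such norms give flexibility to $\CD$ spaces is known from examples such as those in Magnabosco~\cite{Mag}.

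The proof has three parts.
\begin{itemize}
\item We map $Z$ into $\R^n$ so that, at each location and scale, the map becomes biLipschitz after multiplication by a triangular matrix. These matrices are almost monotone with respect to the scale (Theorem~\ref{thm-triang}).
\item We turn the matrices into a coframe on a smooth filling $M\subset\R^{2n}\times(0,\infty)$, in which lengths decrease with the height $t$ (Proposition~\ref{prop-filling}). The rate of decrease cannot have a positive lower bound, as that would snowflake $Z$. The $n$ additional coordinates let it become small in a controlled way, near smooth hypersurfaces.
\item We define a Finsler norm on $M$ whose convexity degenerates together with this rate. Its Ricci curvature is nevertheless $O(t^{-2})$, and its geodesics bend downwards at a definite rate (Propositions~\ref{prop-concave} and~\ref{prop-Ric}). Weighting the measure by a large power of a height function then makes the weighted Ricci curvature nonnegative.
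\end{itemize}

Some of the ingredients are borrowed. The colouring of nets is from~\cite{Ass}, and the counting argument which bounds $n$ is akin to the dimension bounds of Cheeger~\cite{Che} and Keith~\cite{Keith}. Compensating for negative curvature by a large power of a concave function is the mechanism behind the examples of Wei~\cite{Wei} and Pan--Wei~\cite{PW}. Computing curvature from brackets with the geodesic field is as in Agrachev--Gamkrelidze~\cite{AG}.

Section~\ref{sect-prelim} contains the background on curvature. The three parts above occupy Sections~\ref{sect-triang}--\ref{sect-curv}, where we work with finite sets and uniform constants. The results stated in this introduction are deduced in Section~\ref{sect-proofs}.

\section{Curvature conditions and Finsler manifolds}\label{sect-prelim}

A metric space is \emph{doubling} if each ball can be covered by a bounded number of balls of half the radius. A measure $\nu$ is \emph{doubling} if $0<\nu(B(z,2r))\le C_\nu\nu(B(z,r))<\infty$ for all balls. Every complete doubling space carries a doubling measure, with $C_\nu$ controlled by the metric doubling constant, see Vol'berg--Konyagin~\cite{VK} and Luukkainen--Saksman~\cite{LS}.

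The notation $a\simle b$ stands for $a\le Cb$, and $a\simeq b$ for $a\simle b\simle a$. Unless otherwise stated, constants depend only on $C_\nu$. Bounds for derivatives may also depend on their order. On $\R^n$ we use the maximum norm $|\cdot|$, and matrices have the corresponding operator norm.

By a \emph{$\CD(0,N)$ space} we mean a proper geodesic space, with a locally finite measure of full support, which is a weak $\CD(0,N)$ space as in Villani~\cite[Definition~29.8]{Vil}. We need the following facts.
\begin{itemize}
\item The measure is doubling with constant $2^N$, see \cite[Chapter~30]{Vil}. It supports a $1$-Poincar\'e inequality, by Rajala~\cite{Raj}.
\item Consider a sequence of pointed $\CD(0,N)$ spaces in which the measures of the unit balls at the base points are bounded away from $0$ and $\infty$. Then a subsequence converges in the pointed measured Gromov--Hausdorff sense to a $\CD(0,N)$ space, see \cite[Theorems~29.25 and~29.32]{Vil}.
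\end{itemize}

All Finsler norms $F$ below are reversible, smooth off the zero section and strongly convex. We write $g_v$ for the Hessian of $\frac12F^2$ at $v\ne0$. Along a unit speed geodesic $\ga$, in a parallel $g_{\ga'}$-orthonormal frame, normal Jacobi fields satisfy $Y''+RY=0$, and $\Ric(\ga')=\tr R$, see Bao--Chern--Shen~\cite{BCS}. Given a smooth positive measure $\mu$, write $\mu=e^{-\Psi}\operatorname{vol}_{g_{\ga'}}$ along $\ga$. For $N>\dim M$, let
\[
 \Ric_N(\ga')=\Ric(\ga')+\Psi''-\frac{(\Psi')^2}{N-\dim M}.
\]

Ohta~\cite[Theorem~1.2]{Ohta} proved that a complete connected weighted Finsler manifold with $\Ric_N\ge0$ is a $\CD(0,N)$ space. The curvature bound enters only along the geodesics of the optimal transport, where it gives concavity of the $N$th root of the Jacobian. The conclusion therefore holds for a closed smooth domain which contains every minimizing geodesic between its points and on which $\Ric_N\ge0$. We use this in the following form.

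\begin{lem}\label{lem-convex}
Let $(M,F,\mu)$ satisfy $\Ric_N\ge0$. Let $\psi>0$ be a smooth Lipschitz function without critical points, such that $(\log\psi)''<0$ along all unit speed geodesics. Assume that closed bounded subsets of $\{\psi\ge s\}$ are compact for every $s>0$. Then each component of $\{\psi\ge s\}$, with its inner metric, is a $\CD(0,N)$ space.
\end{lem}

\begin{proof}
We may assume that $M$ is connected. Put $f=\log\psi$ and $\widetilde F=e^{\phi(f)}F$. Here $\phi$ is smooth and nonincreasing, vanishes on $[\log s-1,\infty)$, and has derivative $-1$ near $-\infty$. Then $\widetilde F$ is complete.

Let $\widetilde\ga$ be a nonconstant $\widetilde F$-geodesic with $\widetilde\ga'(0)=v$ and $df(v)=0$, and let $\ga$ be the $F$-geodesic with $\ga'(0)=v$. The formula for geodesics under a conformal change (Hashiguchi~\cite{Has}) gives
\[
 (f\circ\widetilde\ga)''(0)=(f\circ\ga)''(0)+\phi'(f)F(v)^2g_v^{-1}(df,df)<0.
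\]
So $f$ has no interior minimum along nonconstant $\widetilde F$-geodesics. Hence $\{\psi\ge s\}$ contains all $\widetilde F$-geodesics between its points. As $\widetilde F=F$ near this set, Ohta's theorem applies.
\end{proof}

\section{Triangular coordinates on doubling spaces}\label{sect-triang}

\emph{In Sections~\ref{sect-triang}--\ref{sect-curv}, $Z$ is a finite subset of a metric space carrying a doubling measure $\nu$, and $0<\diam Z\le\frac12$. In expressions such as $\nu(B(z,r))$, the ball is taken in the larger space.}

\begin{thm}\label{thm-triang}
There are $n$ and $C_0\ge1$, depending only on $C_\nu$, a map $G:Z\to\R^n$, and lower triangular matrices $A(z,r)$ with positive diagonals, for $z\in Z$ and $r>0$, such that\/\textup:
\begin{enumerate}
\item $A$ takes finitely many values, and $A(z,r)=I$ for $r\ge1$\textup;
\item\label{A-mono} $|A(z,r)x|\le C_0|A(z',r')x|$ for all $x\in\R^n$, if $d(z,z')\le r$ and $r'\le2r$\textup;
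\item\label{A-bilip} $r/C_0\le|A(z,r)(G(z)-G(z'))|\le C_0r$, if $r=d(z,z')>0$.
\end{enumerate}
\end{thm}

In \ref{A-mono}, $r'$ may be arbitrarily small compared with $r$. This is the essential point. We first treat sparse families of balls in a geodesic space. In this section, a prime on a Lipschitz function denotes its a.e.\ derivative along an arbitrary unit speed geodesic.

\begin{lem}\label{lem-block}
Let $Y$ be a compact geodesic doubling space. There are positive integers $D$ and $q$ with the following property. Let $\de=2^{-q}$ and $r_k=\de^kr_0$, and let $P_k\subset Y$ be $40r_k$-separated, $k=1,\ldots,\bar k$. Then there are a Lipschitz map $G:Y\to\R^D$ and Lipschitz fields $A_0=I,A_1,\ldots,A_{\bar k}$ of lower triangular matrices with positive diagonals, such that
\begin{equation}\label{eq-block-1}
 \|A_kA_{j}^{-1}\|\simle1\ \text{ for }k\le j+1,\qquad
 |A_kG'|\simle1,\qquad \|A_k'A_k^{-1}\|\simle\frac1{r_k}.
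\end{equation}
Moreover, if $\dist(z,P_k)\le\frac12r_k$ and $2r_k\le d(z,z')\le4r_k$, then
\begin{equation}\label{eq-block-2}
 |A_{k-1}(z)(G(z)-G(z'))|\simge r_k.
\end{equation}
Here $D$, $q$ and all constants depend only on the doubling constant of $Y$.
\end{lem}

\begin{proof}
By the doubling property we can fix $D$ so that, among any $D$ functions on a ball $B(v,10r)$ which are $2$-Lipschitz and vanish at $v$, there are two differing by at most $r/200$ everywhere on the ball. Later we choose $C_1$ large in terms of $D$, and then $\de$ small.

1.\ \emph{The construction.} We construct the components $G_i$ one at a time, completing all the scales for one component before starting the next. Let $A_{i,k}$ denote the $i$th row of $A_k$. Start with $G_{i,0}=0$ and with $A_{i,0}$ equal to the $i$th unit row. We shall define $G_{i,k}$ and $A_{i,k}$ recursively and put $G_i=G_{i,\bar k}$. Write $G^i_k=(G_1,\ldots,G_{i-1},G_{i,k})$.

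Let $v\in P_k$ and $r=r_k$, and consider the functions
\[
 g_i=A_{i,k-1}(v)(G^i_{k-1}-G^i_{k-1}(v))
 \quad\text{and}\quad
 \hat g_l=A_{l,k-1}(v)(G-G(v)),\quad l<i.
\]
By triangularity, $\hat g_l$ only involves components which are already completed. If $|g_i-\hat g_l|\le r/100$ on $B(v,10r)$ for some $l<i$, we fix such an $l$ and \emph{modify row $i$ at $v$}, as follows. Let
\[
 f=g_i-\hat g_l,\qquad \Delta=\tfrac14(r-d(\,\cdot\,,v)),\qquad \tau=\dot h(\Delta-f),
\]
where $h(x)=0$ for $x\le0$ and $h$ has derivative $\dot h(x)=\min\{100x/r,1\}$ for $x\ge0$. Let $a(z)$ be the diagonal entry of $A_{i,k-1}(z)$. On $B(v,10r)$, set
\begin{align}
 G_{i,k}&=G_{i,k-1}+\frac{h(\Delta-f)}{a(v)},\label{eq-new-G}\\
 \Bigl(1-\frac\tau2\Bigr)A_{i,k}&=(1-\tau)A_{i,k-1}
   +\tau\frac{a}{a(v)}\bigl(A_{i,k-1}(v)-A_{l,k-1}(v)\bigr).\label{eq-new-A}
\end{align}
Nothing changes outside $B(v,2r)$, since $\Delta-f<0$ on the rest of $B(v,10r)$. Away from the balls at which row $i$ is modified, we let $G_{i,k}=G_{i,k-1}$, $A_{i,k}=A_{i,k-1}$ and $\tau=0$. The new diagonal entry is $a/(1-\tau/2)\in[a,2a]$.

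2.\ \emph{Proof of \eqref{eq-block-1}.} Let $A^i_k$ be the upper left $i\times i$ corner of $A_k$, and let $|x|_*=\max_m4^{-m}|x_m|$. We show by induction, in the order of the construction, that
\begin{equation}\label{eq-ind}
 |A_{i,k}(G^i_k)'|\le1,\qquad
 |A^i_{k-1}x|_*\le|A^i_kx|_*,\qquad
 \|(A^i_k)'(A^i_k)^{-1}\|\le\frac{C_1}{r_k}.
\end{equation}
The first and third inequalities are trivial for $k=0$. The first two, applied to the completed rows, give $|A_{m,j}G'|\le4^D$ for all $m<i$ and all $j$.

Let $Q(z)=A^i_{k-1}(v)A^i_{k-1}(z)^{-1}$. By Gr\"onwall's inequality, $\|Q-I\|\le e^{20C_1\de}-1$ on $B(v,20r)$. For small $\de$ we therefore have on this ball
\begin{equation}\label{eq-Q}
 \tfrac12\le\frac a{a(v)}\le2,\qquad |g_i'|\le2,\qquad
 |\hat g_l'|\le2\cdot4^D,\qquad \|Q'\|\le\frac{2C_1\de}r.
\end{equation}

Apply \eqref{eq-new-A} to $(G^i_k)'$, using \eqref{eq-new-G}. The two terms containing $f'$ cancel, and we get
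\[
 \Bigl(1-\frac\tau2\Bigr)A_{i,k}(G^i_k)'
 =(1-\tau)A_{i,k-1}(G^i_{k-1})'+\tau\frac a{a(v)}\Delta'.
\]
The modulus of the right-hand side is at most $1-\tau+\tau/2$. This proves the first inequality in \eqref{eq-ind}.

Since $Q_{ii}=a(v)/a$, we can rewrite \eqref{eq-new-A} as
\begin{equation}\label{eq-T}
 \Bigl(1-\frac\tau2\Bigr)A_{i,k}=A_{i,k-1}+\tau\sum_{m<i}c_mA_{m,k-1},
 \qquad c_m=\frac{Q_{im}-Q_{lm}}{Q_{ii}},
\end{equation}
where $\sum_m|c_m|\le2$ for small $\de$. Hence
\[
 4^{-i}|A_{i,k-1}x|\le\Bigl(1-\frac\tau2\Bigr)|A^i_kx|_*+\frac\tau2|A^{i-1}_{k-1}x|_*\le|A^i_kx|_*,
\]
which gives the second inequality.

All rows of $T=A^i_k(A^i_{k-1})^{-1}$ are given by relations of the form \eqref{eq-T}. By \eqref{eq-Q}, $|\tau'|\le C/r$. Thus $\|T\|+\|T^{-1}\|\le C$ and $\|T'\|\le C(1+C_1\de)/r$, where $C$ depends only on $D$. Consequently,
\[
 \|(A^i_k)'(A^i_k)^{-1}\|
 =\|T'T^{-1}+T(A^i_{k-1})'(A^i_{k-1})^{-1}T^{-1}\|\le\frac{C_2(1+C_1\de)}r,
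\]
with $C_2$ depending only on $D$. Taking $C_1=2C_2$ and $\de\le1/C_1$ completes the induction. Now \eqref{eq-block-1} follows from \eqref{eq-ind} and the bound for $T$.

3.\ \emph{Proof of \eqref{eq-block-2}.} In \eqref{eq-new-G} we have $0\le h(\Delta-f)\le\frac12r$. Since the diagonal entries increase with $k$, summing over the later stages gives
\begin{equation}\label{eq-tail}
 a(v)|G_i-G_{i,k}|\le2\sum_{j>k}r_j\le4\de r\quad\text{on }B(v,10r).
\end{equation}
Suppose that no row is modified at $v\in P_k$. Then \eqref{eq-tail} gives $|\hat g_l-g_l|\le8\de r\le r/200$ on $B(v,10r)$ for every $l$. The functions $g_1,\ldots,g_D$ are $2$-Lipschitz there by \eqref{eq-Q}. By the choice of $D$, there are $l<i$ with $|g_i-g_l|\le r/200$. But then row $i$ would have been modified, a contradiction.

So some row $i$ is modified at $v$, using some $l<i$. On $B(v,10r)$, the function $(A_{i,k-1}(v)-A_{l,k-1}(v))G^i_k$ differs by a constant from $u=f+h(\Delta-f)$, and
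\[
 \max\{f,\Delta\}-\frac r{100}\le u\le\max\{f,\Delta\}.
\]
If $d(z,v)\le\frac12r$ and $2r\le d(z,z')\le4r$, then $\Delta(z)\ge\frac18r$ and $\Delta(z')<0$. Hence $u(z)-u(z')\ge\frac1{10}r$. Together with \eqref{eq-tail} and the bound for $Q$, this proves \eqref{eq-block-2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-triang}]
Equip $Z$ with a doubling measure whose constant depends only on $C_\nu$. Let $Y$ be the completed uniformized hyperbolic filling of $Z$ from~\cite{BBS}, with the parameters there chosen as $\al=\tau=2$ and $\eps=\be=\log2$. By \cite[Propositions~4.4 and~4.6 and Theorem~10.3]{BBS}, $Y$ is compact, geodesic and doubling, and contains a biLipschitz copy of $Z$, all with uniform constants. We rescale by a fixed factor so that $\diam Y\le1$. By iterating \ref{A-mono}, one sees that the assertions are unaffected by a biLipschitz change of metric. We may thus use the metric of $Y$.

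For each $m\ge1$, take a maximal $2^{-m-1}$-separated set in $Y$ and divide it into a fixed number of $40\cdot2^{-m}$-separated colour classes, some of which may be empty. Apply Lemma~\ref{lem-block} once for each colour and each $r_1\in\{2^{-1},\ldots,2^{-q}\}$. Choose $\bar k$ so that $4r_{\bar k}$ is smaller than all distances in $Z$. In each application put $A(z,r)=A_k(z)$, where $k$ is the number of $j\in\{1,\ldots,\bar k\}$ with $r_j\ge r$.

Let $G$ and $A$ be the direct sums of the resulting maps and matrices. Then (a) is clear. Part \ref{A-mono} and the upper bound in \ref{A-bilip} follow from \eqref{eq-block-1} by integration along geodesics. The lower bound follows from \eqref{eq-block-2}, used for a summand with $2r_k\le d(z,z')\le4r_k$ and $\dist(z,P_k)\le\frac12r_k$.
\end{proof}

\section{Construction of a smooth filling}\label{sect-filling}

\emph{From now on, $n$, $G$ and $A$ are as in Theorem~\ref{thm-triang}. We identify $z\in Z$ with $G(z)\in\R^n$ and write $|x|_{z,r}=|A(z,r)x|$.}

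\medskip

Given coordinates near a point $o$, we call a function \emph{tame} if its value and all its partial derivatives at $o$ are $O(1)$, uniformly in $Z$ and $o$. A form or vector field is tame if its coefficients are. The symbol $*$ denotes a tame function or $1$-form, which may change from one occurrence to the next.

\begin{prop}\label{prop-filling}
There is $C_*\ge1$ such that the following holds for each $0<\eps_0\le C_*^{-2}$, with all other constants allowed to depend on $\eps_0$.

There are an open set $M\subset\R^{2n}\times(0,\infty)$ with last coordinate $t$, smooth functions $K_1,\ldots,K_n,\psi>0$ and $V$ on $M$, and a smooth coframe $\al_1,\be_1,\ldots,\al_n,\be_n,dt$ with $\al_i(\partial_t)=\be_i(\partial_t)=0$. With $\|v\|=\max_i\max\{|\al_i(v)|,|\be_i(v)|\}$, they have the following properties.
\begin{enumerate}
\item\label{f-mono} $K_i\le C_*$ and $t\partial_tK_i\le C_*K_i$. There are functions $\kappa_i\ge K_i^2/C_*$ such that
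\[
 |(t\partial_t\al_i+\kappa_i\al_i)(v)|+|(t\partial_t\be_i+\be_i)(v)|\le\eps_0K_i^2\|v\|.
\]
\item\label{f-normal} Let $o\in M$ and $s=t(o)$. Near $o$ there are coordinates $(\xi,\z,\tau)\in\R^n\times\R^n\times\R$, where $\tau=t/s$ and $\xi,\z$ are independent of $t$, and there are numbers $k_i>0$ with $k_i^2+\z_i(o)^2\simle K_i(o)$, such that
\begin{equation}\label{eq-normal}
 K_i=k_i^2{*}+\z_i^2{*},\qquad
 \frac{\al_i}s=d\xi_i+k_i^4{*}+\z_i^4{*},\qquad
 \frac{\be_i}s=\frac{d\z_i}\tau+k_i^4{*}.
\end{equation}
The frame dual to $(\al_i/s,\be_i/s,d\tau)$ is tame, and so are $\psi/s$ and $V-V(o)$.
\item\label{f-psi} $\psi\le t$ and $\partial_t\psi\simeq1$. The sets $\{\psi\ge s,\ t\le1/s\}$, $s>0$, are compact.
\item\label{f-metric} For each sufficiently small $t_1>0$ there are $s>0$, a component $M_1$ of $\{\psi\ge s\}$, and a map $\iota:Z\to M_1$ such that
\[
 d_1(\iota(z),\iota(z'))\simeq d(z,z'),
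\]
where $d_1$ is the inner metric on $M_1$ given by the norm $\max\{\|v\|,|dt(v)|\}$. For $\sigma_1>0$, the measure $\mu=\psi^{\sigma_1}e^V|\al_1\wedge\be_1\wedge\ldots\wedge\be_n\wedge dt|$ satisfies
\[
 \mu(B_{M_1}(\iota(z),r))\simeq r^{\sigma_1+2n+1}\nu(B(z,r))\quad\text{for } r\ge Ct_1,
\]
with comparison constants also depending on $\sigma_1$.
\end{enumerate}
\end{prop}

The proof takes up the rest of this section. It involves parameters $W\gg1$, $\la\ll1$, $\eps\ll1$ and $\ga\ll1$, chosen in this order. Constants do not depend on a parameter until it has been fixed.

Iterating Theorem~\ref{thm-triang}\,\ref{A-mono}, we get for $L\ge1$ that
\begin{equation}\label{eq-iter}
 |x|_{z,r}\le CL^C|x|_{z',r'}\quad\text{if } d(z,z')\le Lr\text{ and }r'\le Lr.
\end{equation}
By triangularity, the diagonal entries $A_{ii}$ satisfy the same inequality. We also have
\begin{align}
 |z-z'|_{z,r}&\le C_0^2d(z,z') &&\text{if } d(z,z')\le r,\label{eq-near}\\
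 d(z,z')&\le C_0^2(r+r') &&\text{if } |x-z|_{z,r}\le r\text{ and }|x-z'|_{z',r'}\le r'.\label{eq-far}
\end{align}
Indeed, \eqref{eq-near} is immediate from Theorem~\ref{thm-triang}. For \eqref{eq-far} we may assume that $R=d(z,z')\ge r+r'$, and then $R/C_0\le|x-z|_{z,R}+|x-z'|_{z,R}\le C_0(r+r')$.

\subsection*{The scales at which a row changes}

Fix $i$, which we mostly suppress in the notation. Let $\ell_0\equiv1$, and for $j\ge1$ let
\[
 \ell_j(z)=\sup\{(r-d(z,z'))_+ : A_{ii}(z',r)\ge W^j\},\qquad\sup\varnothing=0.
\]
These functions are $1$-Lipschitz, decrease with $j$, and vanish for large $j$. Clearly $A_{ii}(z,r)<W^j$ for $r>\ell_j(z)$ and $j\ge1$. Together with \eqref{eq-iter}, this shows that
\begin{equation}\label{eq-diag}
 A_{ii}(z,\ell_j(z))\simeq W^j\quad\text{if }\ell_j(z)>0.
\end{equation}
Using \eqref{eq-iter} again, we see that
\begin{equation}\label{eq-geom}
 \ell_{j+1}\le\de_W\ell_j,\quad\text{where }\de_W\to0\text{ as }W\to\infty.
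\end{equation}
We assume that $W\ge e$ and $\de_W\le\frac12$.

\begin{lem}\label{lem-Whitney}
There is $0<\rho<1$, and for $j\ge1$ there are smooth functions $\varphi_j\ge0$ on $\R^n$ and smooth forms $\Theta_j=dx_i+\sum_{l<i}\Theta_{jl}\,dx_l$ on $\{\varphi_j>0\}$, with the following property. Let $J=J(z,r)$ be the number of $j\ge1$ with $r\le\rho\ell_j(z)$. If $|x-z|_{z,r}\le r$, then\/\textup:
\begin{enumerate}
\item $\sum_{j>J}\varphi_j(x)\simle r^2$.
\item If $1\le j\le J$ and $\ell=\ell_j(z)$, then $\varphi_j(x)\simeq\ell^2$. Moreover, $\varphi_j/\ell^2$ and $W^j\Theta_j/\ell$ are tame at $x$ in the coordinates $A(z,\ell)x/\ell$.
\end{enumerate}
\end{lem}

We also put $\Theta_0=dx_i$, for which the last assertion is trivial.

\begin{proof}
Let $\rho_1=1/(4C_0^2)$, and let $\rho$ be small compared with $\rho_1$. Choose a maximal set $P_j\subset\{\ell_j>0\}$ such that $d(q,q')>\rho\min\{\ell_j(q),\ell_j(q')\}$ for distinct $q,q'\in P_j$. Fix a smooth function $0\le\chi_0\le1$, supported in $\{|x|<1\}$ and equal to $1$ on $\{|x|\le\frac12\}$. For $q\in P_j$, let $r_q=\rho_1\ell_j(q)$ and $\chi_q(x)=\chi_0(A(q,r_q)(x-q)/r_q)$. Regarding the $i$th row $A_i$ as a $1$-form, put
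\[
 \varphi_j=\sum_{q\in P_j}\ell_j(q)^2\chi_q
 \quad\text{and}\quad
 \Theta_j=\biggl(\sum_{q\in P_j}\chi_q\biggr)^{-1}\sum_{q\in P_j}\chi_q\frac{A_i(q,\ell_j(q))}{A_{ii}(q,\ell_j(q))}.
\]

If $x\in\supp\chi_q\cap\supp\chi_{q'}$, then $d(q,q')\le\frac14(\ell_j(q)+\ell_j(q'))$ by \eqref{eq-far}, and so $\ell_j(q)\simeq\ell_j(q')$. By the doubling property, only boundedly many $q\in P_j$ contribute at $x$. For each of them, \eqref{eq-far} gives
\[
 d(z,q)\le C_0^2r+\tfrac14\ell_j(q).
\]
If $j>J$, it follows that $d(z,q)\simle r$. Hence $\ell_j(q)\le2^{J+1-j}\ell_{J+1}(q)\simle2^{J-j}r$, which proves (a).

If $j\le J$, it follows instead that $\ell_j(q)\simeq\ell$ and $d(z,q)\simle\ell$. By \eqref{eq-iter} and \eqref{eq-diag}, the terms in the sums then satisfy the required bounds. By maximality, some $q\in P_j$ satisfies $d(z,q)\le\rho\min\{\ell,\ell_j(q)\}$. For this $q$, \eqref{eq-iter} and \eqref{eq-near} give $|x-q|_{q,r_q}\le C\rho\ell\le\frac12r_q$. Thus $\chi_q(x)=1$, and (b) follows.
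\end{proof}

\subsection*{The coframe}

We use coordinates $(x,y,t)\in\R^n\times\R^n\times(0,\infty)$. For each $i$, let $\Phi_i=\eps^2\sum_{j\ge1}\varphi_j$. Put $z^*=(z,\Phi(z))\in\R^{2n}$ and $\Om=\bigcup_{z\in Z}\Om_z$, where
\[
 \Om_z=\{(x,y,t): |x-z|_{z,t}<t\text{ and }|y-\Phi(x)|<\tfrac12t^2\}.
\]
Fix a smooth nondecreasing function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty]$, and let
\[
 H(\eta)=1-(1+\eta^4)^{-1/8},\qquad h(\eta)=\eta^2(1+\eta^4)^{-9/16},\qquad h_0(t)=\frac t{1+t^2}.
\]
Note that $2\eta H'(\eta)=h(\eta)^2$. For each $i$, set $\eta_0=\infty$ and
\[
 \eta_j=\frac1{t^2}\biggl(y_i-\eps^2\sum_{1\le l<j}\varphi_l(x)\biggr),\quad j\ge1.
\]
With all sums taken over $j\ge1$, we define on $\Om$
\begin{align*}
 \omega_i&=\la^i\exp\biggl(\frac1{2(1+t^2)}+\log W\sum_j\chi(\eta_{j-1})H(\eta_j)\biggr),\\
 \al_i&=\omega_i\biggl(\Theta_0+\sum_j\chi(\eta_j)(\Theta_j-\Theta_{j-1})\biggr),\\
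 \be_i&=\frac1t\biggl(dy_i-\eps^2\sum_j\chi(\eta_j)\,d\varphi_j\biggr),\\
 K_i&=h_0(t)+\sum_j\chi(\eta_{j-1})h(\eta_j),\qquad \kappa_i=-t\partial_t\log\omega_i.
\end{align*}

\begin{lem}\label{lem-coframe}
For suitable $W$, $\la$ and $\eps$, these formulas define a coframe $(\al_i,\be_i,dt)$ on $\Om$. At every point of $\Om$ it satisfies \ref{f-mono} and \ref{f-normal} in Proposition~\ref{prop-filling}, apart from the assertions about $\psi$ and $V$.
\end{lem}

\begin{proof}
Let $o\in\Om_z$, $s=t(o)$ and $J=J(z,s)$.

1.\ \emph{The relevant indices.} Put $\eta_\infty=(y_i-\Phi_i(x))/t^2$, so that $|\eta_\infty|<\frac12$. By Lemma~\ref{lem-Whitney} and \eqref{eq-geom}, we have at $o$, for small $\eps$,
\begin{equation}\label{eq-eta}
 \eta_j-\eta_\infty\simeq\frac{\eps^2\ell_j(z)^2}{s^2}\ \text{ if }1\le j\le J,
 \qquad |\eta_j|<1\ \text{ if }j>J.
\end{equation}
Let $m\le J$ be the largest index with $\eta_m(o)\ge1$. By \eqref{eq-geom} and \eqref{eq-eta}, we can fix $W$ so that
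\begin{equation}\label{eq-eta-geom}
 \eta_{j-1}(o)\ge4\eta_j(o)\quad\text{for }1\le j\le m.
\end{equation}
Near $o$ we then have $\chi(\eta_j)=1$ for $j<m$ and $\chi(\eta_j)=0$ for $j>m$. In particular, the definitions make sense. We call $o$ a \emph{transition point} (for $i$) if $\eta_m(o)\le2$. At such points $K_i\ge h(\eta_m)\simge1$. Near all other points, $\chi(\eta_m)=1$.

Let $R=s/\eps$. By \eqref{eq-eta} and the definition of $J$, we have $\ell_{m+1}(z)\simle R$, and also $R\simle\ell_m(z)$ if $m\ge1$. Hence $A_{ii}(z,R)\simeq W^m$. By \eqref{eq-eta-geom}, $\omega_i(o)\simeq\la^iW^m$. Lemma~\ref{lem-Whitney} and \eqref{eq-iter} now show that at $o$,
\begin{equation}\label{eq-alpha-A}
 \al_i=\la^i\sum_{l\le i}c_{il}A_l(z,R),\qquad |c_{il}|\simle1,\quad c_{ii}\simeq1.
\end{equation}
So $(\al_i,\be_i,dt)$ is a coframe, and
\begin{equation}\label{eq-A-alpha}
 |A_l(z,R)(v)|\simle\la^{-l}\|v\|.
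\end{equation}
These constants are independent of $\la$ and $\eps$.

2.\ \emph{Proof of \ref{f-mono}.} Since $t\partial_t\eta_j=-2\eta_j$, all terms in $\kappa_i$ are nonnegative, and
\[
 \kappa_i\ge h_0(t)^2+\sum_j\chi(\eta_{j-1})h(\eta_j)^2.
\]
For $\eta\ge1$ we have $h(\eta)\simeq\eta^{-1/4}$. So \eqref{eq-eta-geom} gives $K_i\simle1$ and $K_i^2\simle\kappa_i$. Also $|\eta h'(\eta)|\simle h(\eta)$ and $|th_0'(t)|\le h_0(t)$, while derivatives of $\chi$ only occur at transition points. Thus $|t\partial_tK_i|\simle K_i$. This determines $C_*$.

The forms to be estimated in \ref{f-mono} vanish except at transition points. There $\ell_m(z)\simeq R$ and
\begin{align*}
 t\partial_t\al_i+\kappa_i\al_i&=-2\eta_m\chi'(\eta_m)\,\omega_i(\Theta_m-\Theta_{m-1}),\\
 t\partial_t\be_i+\be_i&=2\eta_m\chi'(\eta_m)\,\eps^2t^{-1}d\varphi_m.
\end{align*}
The first form only involves $dx_l$ with $l<i$. It is therefore a combination of the rows $A_l(z,R)$, $l<i$, with coefficients $O(\la^i)$. By \eqref{eq-A-alpha}, its value at $v$ is $O(\la)\|v\|$. Similarly, the value of the second form is $O(\eps\la^{-n})\|v\|$. As $K_i\simge1$ here, we obtain \ref{f-mono} by fixing first $\la$ and then $\eps$ small enough.

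3.\ \emph{Proof of \ref{f-normal}.} With $m=m(i)$ and $x_0=x(o)$, define
\[
 \xi_i=\frac{\bar\omega_i}s\,\Theta_m(x_0)(x-x_0)
 \quad\text{and}\quad
 \z_i=\frac1{s^2}\biggl(y_i-\eps^2\sum_{j=1}^m\varphi_j(x)\biggr),
\]
where $\bar\omega_i=\la^iW^m\exp(1/(2+2s^2))$. Also let
\[
 k_i^2=h_0(s)+\sum_{j=1}^m\eta_j(o)^{-1/4}.
\]
As in \eqref{eq-alpha-A}, $\xi$ is obtained from $A(z,R)(x-x_0)/s$ by a bounded linear map with bounded inverse. We have $\eta_{m+1}=\z_i/\tau^2$ and $|\z_i(o)|<1$.

For $1\le j\le m$, Lemma~\ref{lem-Whitney} and \eqref{eq-iter} show that $\varphi_j/\ell_j(z)^2$ and $W^j\Theta_j/s$ are tame, and that each $\xi$-derivative of them gains a factor $s/\ell_j(z)\simeq\eta_j(o)^{-1/2}$. It follows that $\eta_j/\eta_j(o)$ is tame for these $j$, and that
\begin{equation}\label{eq-Theta}
 W^m(\Theta_m-\Theta_m(x_0))/s=k_i^4{*}.
\end{equation}
Using \eqref{eq-eta-geom} to sum over $j$, we conclude that $K_i$, $\al_i/s$ and $\be_i/s$ are tame. At a transition point $k_i\simeq1$, and this already gives \eqref{eq-normal}.

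Near any other point, $\be_i/s=d\z_i/\tau$ and
\begin{align*}
 K_i&=h_0(t)+\sum_{j=1}^mh(\eta_j)+h(\z_i/\tau^2)=k_i^2{*}+\z_i^2{*},\\
 \log\frac{\omega_i}{\bar\omega_i}
 &=h_0(s)^2{*}+\log W\biggl(H(\z_i/\tau^2)-\sum_{j=1}^m(1+\eta_j^4)^{-1/8}\biggr)=k_i^4{*}+\z_i^4{*}.
\end{align*}
Together with \eqref{eq-Theta}, this gives \eqref{eq-normal}.

In both cases $k_i^2+\z_i(o)^2\simle K_i(o)$. Finally, $\al_i$ and $\be_i/s-d\z_i/\tau$ only involve $d\xi$. By \eqref{eq-alpha-A}, the determinant of the normalized coframe thus has modulus $\simeq1$, so the dual frame is tame.
\end{proof}

\subsection*{The height function and the embedding}

\begin{proof}[Proof of Proposition~\ref{prop-filling}]
1.\ \emph{Charts of uniform size.} For $z\in Z$ and $s>0$, let $\tau=t/s$,
\[
 u=\frac{A(z,s)(x-z)}s
 \quad\text{and}\quad
 \tilde y_i=\frac1{s^2}\biggl(y_i-\Phi_i(z)-\eps^2\sum_{j=1}^{J(z,s)}(\varphi_j(x)-\varphi_j(z))\biggr).
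\]
Let $Q(z,s)$ be the set where $|u|,|\tilde y|<1/(16C_0)$ and $\frac12<\tau<2$. The point $z^*$ corresponds to $u=\tilde y=0$. By Lemma~\ref{lem-Whitney}\,(a), if $\eps$ was chosen small enough, then $Q(z,s)\subset\Om_z$ and $m\le J(z,s)$ at each $o\in Q(z,s)$.

For $m<j\le J(z,s)$ we have $s\le\ell_j(z)\simle s/\eps$, so there are boundedly many such $j$. Hence the changes of coordinates between $(u,\tilde y,\tau)$ and the coordinates at $o$ from Lemma~\ref{lem-coframe} are tame. So the coframe $(\al_i/s,\be_i/s,d\tau)$ and its dual have bounded derivatives of all orders throughout $Q(z,s)$. The same then holds for the transition maps between these charts. If $Q(z,s)$ meets $Q(z',s')$, then $s\simeq s'$, and $d(z,z')\simle s$ by \eqref{eq-far}.

2.\ \emph{The functions $\psi$ and $V$.} For a fixed $v\in\R^{2n}$, the norm $\|v\|$ is nonincreasing in $t$. This follows by applying \ref{f-mono}, with $\eps_0\le C_*^{-2}$, to a component at which the maximum is attained.

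Let $D(x,y,t)$ be the distance from $(x,y)$ to $\{z^*:z\in Z\}$ within the slice of $\Om$ at height $t$, measured using $\|\cdot\|$. Fix $\ga\le\frac12$ so small that, for $s\le t<2s$, every path in this slice which starts at $z^*$ and has length at most $3\ga t$ stays in the part of $Q(z,s)$ where $|u|,|\tilde y|\le1/(32C_0)$. On $\{D<3\ga t\}$, the function $D/s$ is then uniformly Lipschitz in the charts, and $D$ is nonincreasing in $t$. The sets $\{D\le ct\}$, $c<3\ga$, are closed in $\R^{2n}\times(0,\infty)$. It follows that $\Om'=\{D<2\ga t\}$ is invariant under increasing $t$.

The function $\psi_0=\ga t-D$ satisfies $\partial_t\psi_0\ge\ga$ a.e. Take a partition of unity $\{\chi_k\}$ on $\Om'$, subordinate to small coordinate balls of a fixed radius, with bounded overlap and bounded derivatives in the charts. Mollify $\psi_0$ at a small scale $c$ in the corresponding charts to obtain $\psi_k$, and let $\psi=\sum_k\chi_k\psi_k$. Since $\partial_t$ is a constant vector field in each chart,
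\[
 \partial_t\psi=\sum_k\chi_k\partial_t\psi_k+\sum_k(\psi_k-\psi_0)\partial_t\chi_k\ge\ga-Cc.
\]
We fix $c$ so that $\partial_t\psi\ge\frac12\ga$ and $|\psi-\psi_0|\le\frac14\ga t$. Using the same partition of unity to glue together the constants $\log\nu(B(z,s))$, we obtain $V$ with $e^V\simeq\nu(B(z,s))$ on $Q(z,s)\cap\Om'$.

Let $M=\{o\in\Om':\psi(o)>0\}$. Since $D\le\frac54\ga t$ on $M$ and $Z$ is finite, \ref{f-normal} and \ref{f-psi} hold.

3.\ \emph{Distances.} Let $\iota(z)=(z^*,t_1)$. The set $\{\psi\ge\frac12\ga t_1\}$ contains all points with $t\ge t_1$ and $D\le\frac14\ga t$. Let $z\ne z'$, $r=C_0^2d(z,z')$ and $s\ge r$. By \eqref{eq-near} and Lemma~\ref{lem-Whitney},
\[
 \sum_{j>J(z,s)}|\varphi_j(z')-\varphi_j(z)|
 \simle r^2+\sum_{J(z,s)<j\le J(z,r)}r\ell_j(z)\simle rs.
\]
So the coordinates $u$ and $\tilde y$ of $(z')^*$, associated with $Q(z,s)$, are $O(r/s)$. Hence
\begin{equation}\label{eq-slice}
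 \text{$z^*$ and $(z')^*$ are at distance $\simle d(z,z')$ in each slice with $t\ge Cd(z,z')$.}
\end{equation}
Go up from $\iota(z)$ to a height equal to a large fixed multiple of $d(z,z')$, cross over to $(z')^*$, and go down to $\iota(z')$. This shows that $\iota(Z)$ lies in one component $M_1$ of $\{\psi\ge\frac12\ga t_1\}$, and that $d_1(\iota(z),\iota(z'))\simle d(z,z')$.

Conversely, consider any path in $\Om'$ from $\iota(z)$ to $\iota(z')$. Let $s=d(z,z')/(4C_0^2)$, where we assume that $t_1\le s$. Replacing $t$ by $\max\{t,s\}$ keeps the path in $\Om'$ and does not increase its length. The new path starts at the centre of $Q(z,s)$, and by \eqref{eq-far} it ends outside $Q(z,s)$. Its length is therefore $\simge s\simeq d(z,z')$.

4.\ \emph{Measures.} Put $\sigma=\sigma_1+2n+1$ and let $r\ge Ct_1$. For a suitable $s\simeq r$, the ball $B=B_{M_1}(\iota(z),r)$ contains a part of $Q(z,s)$ of fixed coordinate size on which $\psi\simeq s$. This gives the lower bound.

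Every point of $B$ has height $t\le2r$ and lies within slice distance $2\ga t$ of some $(z')^*$. The lower bound for paths in step~3 gives $d(z,z')\simle r$. By \eqref{eq-slice} and the choice of $\ga$, the set $B\cap\{s\le t<2s\}$ is thus covered by the charts $Q(z'',s)$, where $z''$ runs through a maximal $cs$-separated subset of $Z\cap B(z,Cr)$ and $c$ is a small constant. Its measure is therefore at most
\[
 C\sum_{z''}s^\sigma\nu(B(z'',s))\simle s^\sigma\nu(B(z,r)).
\]
Summing over dyadic $s\le2r$ completes the proof of \ref{f-metric}.
\end{proof}

\section{Curvature of the filling}\label{sect-curv}

\emph{In this section, we use only parts \ref{f-mono}--\ref{f-psi} of Proposition~\ref{prop-filling}. We choose $E$ large in terms of $n$ and $C_*$, then $\eps_0$ small, and finally $0<\vartheta\le\frac14$ small. Constants are independent of $\vartheta$ until it is fixed in Proposition~\ref{prop-concave}.}

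\medskip

For $v\in TM$, let
\[
 a_0=d\psi(v),\qquad a_i=\al_i(v),\qquad b_i=\be_i(v),\qquad i=1,\ldots,n,
\]
and let $c_i=1-a_i^2$ for $i\ge0$. On the set where all $c_i>0$, define $\La=\sum_{i=0}^n\La_i$ by
\begin{equation}\label{eq-Lambda}
 \La_0=\frac\vartheta{\sqrt{c_0}}
 \quad\text{and}\quad
 \La_i=\frac{K_i+b_i^2}{\sqrt{c_i}}-\sqrt{c_i},\quad i\ge1.
\end{equation}
On each tangent space, $\La$ is even and tends to $\infty$ at infinity and at the boundary of its domain. Its Hessian is positive definite, see \eqref{eq-Hess} below. If $E$ is large, then $\La<E$ whenever all $|a_i|,|b_i|\le\frac12$. So $\{\La=E\}$ is the unit sphere bundle $SM$ of a Finsler norm $F$, and
\begin{equation}\label{eq-F-comp}
 F(v)\simeq\max\{\|v\|,|d\psi(v)|\}\simeq\max\{\|v\|,|dt(v)|\}.
\end{equation}

Let $w=(w_A)=(a_0,a_1,b_1,\ldots,a_n,b_n)$. Write $(\theta^A)$ for the corresponding coframe $(d\psi,\al_1,\be_1,\ldots)$ and $(X_A)$ for its dual frame. Vector fields on $M$ act on functions on $TM$ with $w$ held fixed, and so does $v=\sum_Aw_AX_A$. Let $\pi_A=\partial\La/\partial w_A$. From now on, primes denote derivatives along unit speed geodesics.

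At points of $SM$, $dF$ is a positive multiple of $d\La$. The Euler--Lagrange equations for $F$ therefore read
\begin{equation}\label{eq-EL}
 \pi_A'=f_A+\Gamma\pi_A,\qquad\text{where }
 f_A=X_A\La+\sum_B\pi_B\,d\theta^B(X_A,v).
\end{equation}
Here $-\Gamma$ is the logarithmic derivative of that multiple. It is determined by $\La'=0$.

\subsection*{The geodesic field in rescaled variables}

Fix a unit vector $v_0$ at $o\in M$. After dividing $t$, $\psi$, $\al_i$, $\be_i$ and $F$ by $t(o)$, we may assume that $t(o)=1$. Since $\partial_t\psi\simeq1$, we can use $(\xi,\z,\psi)$ as coordinates without changing the class of tame functions. Denoting values at $v_0$ by bars, let $S_0=\bar\La_0$ and
\[
 e_i=(\bar K_i+\bar b_i^2+\bar c_i)^{1/2},\qquad S_i=e_i^2/\sqrt{\bar c_i},\qquad i\ge1.
\]
As $\La(v_0)=E$, we have $S_0\simle1$ and, for $i\ge1$,
\begin{equation}\label{eq-units}
 k_i+|\z_i(o)|+|\bar b_i|\simle e_i,\qquad
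 \bar c_i\le e_i\le S_i\simle1,\qquad e_i^4=S_i^2\bar c_i.
\end{equation}
On $TM$ we use the variables
\begin{equation}\label{eq-vars}
 \xi_i,\qquad \psi,\qquad \hat\z_i=\z_i/e_i,\qquad
 \hat a_i=(a_i-\bar a_i)/\bar c_i,\qquad \hat b_i=b_i/e_i.
\end{equation}
A function is \emph{regular} if it is tame at $v_0$ in these variables. We write $\RR$ for the class of regular functions, and $c\RR$ for the class of their multiples by the number $c$. Tame functions on $M$ are regular, as are the $w_A$ and all real powers of $c_i/\bar c_i=1-2\bar a_i\hat a_i-\bar c_i\hat a_i^2$.

\begin{lem}\label{lem-regular}
Equations \eqref{eq-EL} and $\La'=0$ define a vector field $\GG$ near $v_0$ in $TM$, which on $SM$ is the geodesic field. The function $\Gamma$ is regular, uniformly in $\vartheta$. With constants also depending on $\vartheta$, all components of $\GG$ in the variables \eqref{eq-vars} are regular, and
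\begin{equation}\label{eq-Gxi}
 \GG\xi_i-\bar a_i\in\bar c_i\RR.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq-normal} and \eqref{eq-units}, $d\xi_i(v)-a_i\in e_i^4\RR\subset\bar c_i\RR$ and $d\z_i(v)\in e_i\RR$. This proves \eqref{eq-Gxi}, and shows that $v$ maps $\RR$ into $\RR$.

Since $K_i,b_i^2\in e_i^2\RR$, we have $\La_i\in S_i\RR$, and this also holds for $i=0$. Let $\hat w_0=\hat a_0$ and $\hat w_i=(\hat a_i,\hat b_i)$. Let $\hat\pi_i$ and $H_i$ be the gradient and the Hessian of $\La_i/S_i$ with respect to $\hat w_i$. A direct calculation at $v_0$ gives
\begin{equation}\label{eq-Hess}
\begin{aligned}
 \hat\pi_0&=a_0, & H_0&=1+2a_0^2,\\
 \hat\pi_i&=(a_i,2b_i/e_i),\quad & H_i[(x,y),(x,y)]&\ge x^2+2(y+a_ib_ix/e_i)^2.
\end{aligned}
\end{equation}
As $|\bar b_i|\le e_i$, the matrices $H_i$ are uniformly positive definite at $v_0$. So $H_i^{-1}$ is regular.

Next we estimate $f_A$. The index $0$ does not contribute to it, since $d\theta^{a_0}=0$ and $\La_0$ depends only on $a_0$. For $m\ge1$ we have
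\[
 \frac{\partial\La}{\partial K_m}\in\frac{S_m}{e_m^2}\RR,\qquad
 \pi_{a_m}\in\frac{S_m}{\bar c_m}\RR,\qquad
 \pi_{b_m}\in\frac{S_m}{e_m}\RR.
\]
If $A\ne b_m$, then $X_A\z_m\in e_m^4\RR$ by \eqref{eq-normal}. Differentiating \eqref{eq-normal} and using $d\z_m(v)\in e_m\RR$, we obtain
\[
\begin{array}{c|ccc}
 & X_AK_m & d\al_m(X_A,v) & d\be_m(X_A,v)\\ \hline
 A\ne b_m & e_m^2\RR & e_m^4\RR & e_m\RR\\
 A=b_m & e_m\RR & e_m^3\RR & \RR
\end{array}
\]
Since $e_m^4\simle\bar c_m$, the contribution of the index $m$ to $f_A$ lies in $S_m\RR$ if $A\ne b_m$, and in $(S_m/e_m)\RR$ if $A=b_m$. Thus $f_{a_i}\in\RR$ and $f_{b_i}\in(S_i/e_i)\RR$.

Equations \eqref{eq-EL} can be written as
\begin{equation}\label{eq-EL-hat}
 H_i\hat w_i'=\hat f_i+\Gamma\hat\pi_i,
\end{equation}
where
\[
 \hat f_0=\frac{\bar c_0f_{a_0}}{S_0}-v\hat\pi_0
 \quad\text{and}\quad
 \hat f_i=\frac{(\bar c_if_{a_i},e_if_{b_i})}{S_i}-v\hat\pi_i,\quad i\ge1.
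\]
Here $S_0\hat f_0$ is regular, and by \eqref{eq-units} so is $\hat f_i$ for $i\ge1$. Inserting \eqref{eq-EL-hat} into $0=\La'=v\La+\sum_iS_i\hat\pi_i\cdot\hat w_i'$, we get
\[
 \Gamma=-\frac{v\La+\sum_iS_i\hat\pi_i\cdot H_i^{-1}\hat f_i}{\sum_iS_i\hat\pi_i\cdot H_i^{-1}\hat\pi_i}.
\]
The numerator and the denominator are regular. To bound the denominator from below, we show that
\begin{equation}\label{eq-grad}
 S_i\simge1\quad\text{and}\quad|\hat\pi_i(v_0)|\simge1\qquad\text{for some }i.
\end{equation}
We may assume that $E\ge(n+1)(2C_*+2)$. Then some $i$ has $S_i\ge\bar\La_i\ge2C_*+2$. If $|\bar a_i|<\frac12$, then \eqref{eq-Lambda} forces $i\ge1$ and $|\bar b_i|\ge1$. In either case \eqref{eq-grad} follows from \eqref{eq-Hess}. Hence $\Gamma$ is regular.

Finally, $S_0\ge\vartheta$. So \eqref{eq-EL-hat} shows that all $\hat w_i'$ are regular, with constants depending on $\vartheta$.
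\end{proof}

In particular, without the normalization $t(o)=1$, we have $|\Gamma|\simle1/t$ on $SM$.

\subsection*{Concavity and the Ricci curvature}

\begin{prop}\label{prop-concave}
For suitable $E$, $\eps_0$ and $\vartheta$, the function $f=\log\psi$ satisfies
\[
 f''+\tfrac12(f')^2\le-\frac1{8t^2}
\]
along all unit speed geodesics.
\end{prop}

\begin{proof}
We have $X_{a_0}=\partial_t/\partial_t\psi$, and the forms $\al_i$ and $\be_i$ annihilate $\partial_t$. Hence $f_{a_0}=-(t\partial_t\psi)^{-1}\sum_{i=1}^ng_i$, where
\[
 g_i=-\frac{t\partial_tK_i}{\sqrt{c_i}}-\pi_{a_i}(t\partial_t\al_i)(v)-\pi_{b_i}(t\partial_t\be_i)(v).
\]
Put $p_i=K_i/\sqrt{c_i}$ and $q_i=b_i^2/\sqrt{c_i}$. Then
\[
 \pi_{a_i}=\frac{a_i(p_i+q_i+\sqrt{c_i})}{c_i},\qquad
 \pi_{b_i}=\frac{2b_i}{\sqrt{c_i}},\qquad
 E-\La_0\le\sum_{i=1}^n(p_i+q_i)\le E+n.
\]
In particular, $\|v\|$ and $K_i^2(|\pi_{a_i}|+|\pi_{b_i}|)$ are bounded in terms of $E$, $n$ and $C_*$. Proposition~\ref{prop-filling}\,\ref{f-mono} therefore gives
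\[
 g_i\ge-C_*p_i+\frac{a_i^2p_i^3}{C_*}+2q_i-C(E,n,C_*)\eps_0.
\]
Since $a_i^2p_i^3=p_i^3-K_i^2p_i\ge p_i^3-C_*^2p_i$, it follows that
\[
 g_i\ge p_i+q_i-C(C_*)-C(E,n,C_*)\eps_0.
\]
We fix $E\ge nC(C_*)+2$, large enough also for the earlier requirements, and then $\eps_0$ so small that $\sum_ig_i\ge1-\La_0$.

The equation for $\pi_{a_0}=\vartheta a_0c_0^{-3/2}$ in \eqref{eq-EL} now yields
\[
 (1+2a_0^2)\psi''=\frac{c_0^{5/2}}\vartheta f_{a_0}+\Gamma a_0c_0
 \le\frac{c_0}t\biggl(C-\frac{c_0^{3/2}(1-\La_0)}{\vartheta\,\partial_t\psi}\biggr),
\]
with $C$ independent of $\vartheta$. We distinguish two cases, and fix $\vartheta$ small enough for both.

If $c_0\ge\vartheta^{1/2}$, then $\La_0\le\frac12$ and $c_0^{3/2}/\vartheta\ge\vartheta^{-1/4}$, so that $\psi''\le-c_0/t$.

If $c_0<\vartheta^{1/2}$, then $a_0^2\ge\frac12$. Since $c_0^{3/2}\La_0/\vartheta=c_0$, we also have $\psi''\le C\vartheta^{1/2}/t\le1/(8t)$.

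In both cases the claim follows from $\psi\le t$ and
\[
 f''+\tfrac12(f')^2=\frac{\psi''}\psi-\frac{a_0^2}{2\psi^2}.\qedhere
\]
\end{proof}

All the parameters are now fixed in terms of $C_\nu$. In particular, $c_0\simeq1$ on $SM$.

\begin{prop}\label{prop-Ric}
Write $e^V|\al_1\wedge\be_1\wedge\ldots\wedge\be_n\wedge dt|=e^{-\Psi_0}\operatorname{vol}_{g_{\ga'}}$ along a unit speed geodesic $\ga$. Then
\[
 |\Ric(\ga')|+|\Psi_0'|^2+|\Psi_0''|\simle\frac1{t^2}.
\]
\end{prop}

\begin{proof}
We work at $v_0$ in the variables \eqref{eq-vars}, with $t(o)=1$. By the \emph{normalized components} of a vector field on $TM$ we mean its components in these variables, except that each $\xi_i$-component is divided by $\bar c_i$. Let $\WW$ be the class of fields whose normalized components are regular. Let $\LL Y=[\GG,Y]$. Lemma~\ref{lem-regular} shows that $\LL\WW\subset\WW$. Indeed, only the $\xi_i$-components need attention, and by \eqref{eq-Gxi},
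\[
 (\LL Y)\xi_i=\GG(Y\xi_i)-Y(\GG\xi_i)\in\bar c_i\RR\quad\text{for }Y\in\WW.
\]

Let $\hat\partial_A$ denote the derivatives with respect to the rescaled velocity variables. By \eqref{eq-grad}, $|\hat\partial_{A_0}\La(v_0)|\simge1$ for some $A_0$. The $2n$ fields
\[
 Y_A=\hat\partial_A-\frac{\hat\partial_A\La}{\hat\partial_{A_0}\La}\,\hat\partial_{A_0},\qquad A\ne A_0,
\]
belong to $\WW$ and span the tangent spaces of the fibres of $SM$.

The projection of $\LL Y_A$ to $M$ is $-\sum_B(Y_Aw_B)X_B$. By \eqref{eq-normal} and \eqref{eq-units}, every $u\in T_oM$ satisfies
\[
 \sum_i\biggl(\frac{|\al_i(u)|}{\bar c_i}+\frac{|\be_i(u)|}{e_i}\biggr)
 \simle|d\psi(u)|+\sum_i\biggl(\frac{|d\xi_i(u)|}{\bar c_i}+\frac{|d\z_i(u)|}{e_i}\biggr).
\]
Hence these projections are uniformly linearly independent at $v_0$, in normalized components. The fields $Y_A$ are also uniformly independent, and they project to zero. So the Gram matrix of the normalized components of the $4n$ fields $Y_A$, $\LL Y_A$ has a regular inverse.

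Along the geodesic, choose a parallel orthonormal frame of the normal space. Normal variations of the geodesic identify the corresponding tangent vectors of $SM$ with pairs $(y_1,y_2)$, the value and the derivative of a Jacobi field. By the Jacobi equation,
\[
 \LL(y_1,y_2)=(y_1'-y_2,\,y_2'+Ry_1).
\]
The row of fields $Y=(Y_A)$ has the form $(0,P)$ with an invertible matrix $P$. Thus $\LL Y=(-P,P')$ and $\LL^2Y=(-2P',P''-RP)$. It follows that $\LL^2Y=(\LL Y)U_1+YU_2$, where
\[
 U_1=2P^{-1}P'\quad\text{and}\quad P^{-1}RP=\tfrac12U_1'-\tfrac14U_1^2-U_2.
\]
Since $\LL^2Y_A\in\WW$, the bound for the Gram matrix shows that $U_1$ and $U_2$ are restrictions to $SM$ of regular matrices. As $\GG$ preserves $\RR$, we get $|\Ric(v_0)|=|\tr R|\simle1$.

To estimate $\Psi_0$, let $\Pi=\sum_A\pi_Aw_A>0$. Evaluating the two volume densities on $v$ and the columns of $P$, we obtain
\[
 e^{-\Psi_0}|\det P|=\frac{e^V}{\partial_t\psi}\,\bigl|\det\bigl(w,(Y_Aw)_{A\ne A_0}\bigr)\bigr|
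 =\text{const}\cdot\frac{e^V\,\Pi}{\partial_t\psi\,|\hat\partial_{A_0}\La|}.
\]
Since $\sum_Aw_Af_A=v\La$, equation \eqref{eq-EL} gives $\Pi'=\La'+\Gamma\Pi=\Gamma\Pi$. Therefore
\[
 \Psi_0'=\tfrac12\tr U_1-\Gamma-\GG V+\GG\log\partial_t\psi+\GG\log|\hat\partial_{A_0}\La|.
\]
The right-hand side is regular, so $\Psi_0'$ and $\Psi_0''$ are bounded at $v_0$. Scaling back completes the proof.
\end{proof}

\begin{cor}\label{cor-Ric}
There is $\sigma_0$, depending only on $C_\nu$, such that if $\sigma=\sigma_1+2n+1\ge\sigma_0$, then $(M,F,\mu)$ satisfies $\Ric_{4\sigma}\ge0$, where $\mu$ is as in Proposition~\ref{prop-filling}\,\ref{f-metric}.
\end{cor}

\begin{proof}
We have $\Psi=\Psi_0-\sigma_1f$ and $4\sigma-\dim M\ge4\sigma_1$. For $\sigma_1\ge1$, Propositions~\ref{prop-concave} and~\ref{prop-Ric} give
\[
 \Ric_{4\sigma}\ge\Ric+\Psi_0''-\frac{(\Psi_0')^2}{2\sigma_1}-\sigma_1\bigl(f''+\tfrac12(f')^2\bigr)
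 \ge\frac{\sigma_1/8-C}{t^2}.\qedhere
\]
\end{proof}

\section{Embeddings and traces}\label{sect-proofs}

\emph{In this section, $Z$ is no longer assumed to be finite or bounded.}

\begin{proof}[Proof of Theorem~\ref{thm-measure}]
Assume first that $Z$ has at least two points. Choose finite sets $Z_1\subset Z_2\subset\ldots$ with dense union and $\#Z_1\ge2$, and fix $z_0\in Z_1$. After rescaling, Sections~\ref{sect-triang}--\ref{sect-curv} apply to each $Z_j$.

By \eqref{eq-F-comp}, $t$ and $\psi$ are Lipschitz with respect to $F$. So Proposition~\ref{prop-filling}\,\ref{f-psi}, Proposition~\ref{prop-concave} and Corollary~\ref{cor-Ric} verify the hypotheses of Lemma~\ref{lem-convex}. Thus $M_1$, with the inner metric given by $F$, is a $\CD(0,4\sigma)$ space.

We scale the metric back and multiply the measure by the corresponding constant. By Proposition~\ref{prop-filling}\,\ref{f-metric} and \eqref{eq-F-comp}, we obtain $\CD(0,4\sigma)$ spaces $(X_j,\mu_j)$ and $L$-biLipschitz maps $\iota_j:Z_j\to X_j$. If $t_1$ is chosen small enough for each $j$, then
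\[
 \mu_j(B(\iota_j(z),r))\simeq r^\sigma\nu(B_Z(z,r))\quad\text{for }z\in Z_j\text{ and }r\ge1/j.
\]
All constants are independent of $j$.

A subsequence of the spaces $X_j$, pointed at $\iota_j(z_0)$, therefore converges to a $\CD(0,4\sigma)$ space $(X,\mu)$. By a diagonal argument, we may assume that $\iota_j(z)$ converges for each $z\in\bigcup_jZ_j$. The limit map is $L$-biLipschitz and extends to $Z$. The measure estimates pass to the limit and to all $z\in Z$, because $\mu$ and $\nu$ are doubling. This proves \eqref{eq-codim}.

If $Z$ is a single point, we add a second point with the same mass and apply the case already proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A $\CD(0,N)$ space carries a doubling measure, so all biLipschitz images of its subsets are doubling. Conversely, the completion of a doubling space carries a doubling measure with a controlled constant, and Theorem~\ref{thm-measure} applies.
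\end{proof}

Recall that $B^\theta_{p,p}(Z)$ consists of those $u\in L^p(Z,\nu)$ for which
\[
 \int_Z\int_Z\frac{|u(z)-u(z')|^p}{d(z,z')^{\theta p}\,\nu(B(z,d(z,z')))}\,d\nu(z')\,d\nu(z)<\infty.
\]

\begin{proof}[Proof of Corollary~\ref{cor-trace}]
Apply Theorem~\ref{thm-measure} with $\sigma=p(1-\theta)<p$, and identify $Z$ with the closed set $\iota(Z)$. The measure $\mu$ is doubling and supports a $1$-Poincar\'e inequality. By \eqref{eq-codim} and a covering argument, the $\de r$-neighbourhood of $Z$ occupies at most a fraction $C\de^\sigma$ of each ball $B_X(z,r)$, $z\in Z$. Hence $\mu(Z)=0$ and $Z$ is porous in $X$.

By \eqref{eq-codim} and Lebesgue's differentiation theorem, the constant sequence of measures $\mathfrak m_k=\nu$ is strongly $\sigma$-regular in the sense of Tyulenev~\cite{Tyu}. For a porous set of measure zero, the main theorems of~\cite{Tyu} then say that the $\nu$-trace space of $N^{1,p}(X)$ admits a bounded linear extension operator, and that it is described, with equivalent norms, by the finiteness of
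\[
 \|u\|_{L^p(\nu)}^p+\sum_{k=1}^\infty r_k^{\sigma-p}\int_Z
 \biggl(\inf_{c\in\R}\frac1{\nu(B(z,r_k))}\int_{B(z,r_k)}|u-c|\,d\nu\biggr)^p d\nu(z),
\]
where $r_k=10^{-k}$. Since $\sigma-p=-\theta p$, this is the usual description of $B^\theta_{p,p}(Z)$ by mean oscillations, see Gogatishvili--Koskela--Zhou~\cite{GKZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} {\sc Agrachev, A. A. {\rm and} Gamkrelidze, R. V.}, Feedback-invariant optimal control theory and differential geometry. I. Regular extremals, {\it J. Dynam. Control Systems} {\bf 3} (1997), 343--389.

\bibitem{Ass} {\sc Assouad, P.}, Plongements lipschitziens dans $\R^n$, {\it Bull. Soc. Math. France} {\bf 111} (1983), 429--448.

\bibitem{BCS} {\sc Bao, D., Chern, S.-S. {\rm and} Shen, Z.}, {\it An Introduction to Riemann--Finsler Geometry}, Springer, New York, 2000.

\bibitem{BBS} {\sc Bj\"orn, A., Bj\"orn, J. {\rm and} Shanmugalingam, N.}, Extension and trace results for doubling metric measure spaces and their hyperbolic fillings, arXiv:2008.00588.

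\bibitem{Che} {\sc Cheeger, J.}, Differentiability of Lipschitz functions on metric measure spaces, {\it Geom. Funct. Anal.} {\bf 9} (1999), 428--517.

\bibitem{CK} {\sc Cheeger, J. {\rm and} Kleiner, B.}, Differentiating maps into $L^1$, and the geometry of BV functions, {\it Ann. of Math.} {\bf 171} (2010), 1347--1385.

\bibitem{Fuk} {\sc Fukano, R.}, Almost homogeneity characterizes almost bi-Lipschitz Euclidean embeddability, arXiv:2610.40601.

\bibitem{GKZ} {\sc Gogatishvili, A., Koskela, P. {\rm and} Zhou, Y.}, Characterizations of Besov and Triebel--Lizorkin spaces on metric measure spaces, {\it Forum Math.} {\bf 25} (2013), 787--819.

\bibitem{Has} {\sc Hashiguchi, M.}, On conformal transformations of Finsler metrics, {\it J. Math. Kyoto Univ.} {\bf 16} (1976), 25--50.

\bibitem{HS} {\sc Huang, Y. {\rm and} Sun, S.}, Non-embedding theorems of nilpotent Lie groups and sub-Riemannian manifolds, arXiv:1801.05626.

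\bibitem{Jui} {\sc Juillet, N.}, Geometric inequalities and generalized Ricci bounds in the Heisenberg group, {\it Int. Math. Res. Not.} {\bf 2009}, 2347--2373.

\bibitem{Keith} {\sc Keith, S.}, A differentiable structure for metric measure spaces, {\it Adv. Math.} {\bf 183} (2004), 271--315.

\bibitem{Laakso} {\sc Laakso, T. J.}, Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\R^n$, {\it Bull. London Math. Soc.} {\bf 34} (2002), 667--676.

\bibitem{LV} {\sc Lott, J. {\rm and} Villani, C.}, Ricci curvature for metric-measure spaces via optimal transport, {\it Ann. of Math.} {\bf 169} (2009), 903--991.

\bibitem{LS} {\sc Luukkainen, J. {\rm and} Saksman, E.}, Every complete doubling metric space carries a doubling measure, {\it Proc. Amer. Math. Soc.} {\bf 126} (1998), 531--534.

\bibitem{Mag} {\sc Magnabosco, M.}, Examples of $\CD(0,N)$ spaces with non-constant dimension, arXiv:2310.05738.

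\bibitem{Ohta} {\sc Ohta, S.}, Finsler interpolation inequalities, {\it Calc. Var. Partial Differential Equations} {\bf 36} (2009), 211--249.

\bibitem{OAI} {\sc OpenAI}, A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding, Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PW} {\sc Pan, J. {\rm and} Wei, G.}, Examples of Ricci limit spaces with non-integer Hausdorff dimension, {\it Geom. Funct. Anal.} {\bf 32} (2022), 676--685.

\bibitem{Pauls} {\sc Pauls, S. D.}, The large scale geometry of nilpotent Lie groups, {\it Comm. Anal. Geom.} {\bf 9} (2001), 951--982.

\bibitem{Raj} {\sc Rajala, T.}, Local Poincar\'e inequalities from stable curvature conditions on metric spaces, {\it Calc. Var. Partial Differential Equations} {\bf 44} (2012), 477--494.

\bibitem{Sem} {\sc Semmes, S.}, On the nonexistence of bilipschitz parameterizations and geometric problems about $A_\infty$-weights, {\it Rev. Mat. Iberoamericana} {\bf 12} (1996), 337--410.

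\bibitem{Sturm} {\sc Sturm, K.-T.}, On the geometry of metric measure spaces. II, {\it Acta Math.} {\bf 196} (2006), 133--177.

\bibitem{Tyu} {\sc Tyulenev, A. I.}, Traces of Sobolev spaces to irregular subsets of metric measure spaces, arXiv:2212.11271.

\bibitem{Vil} {\sc Villani, C.}, {\it Optimal Transport. Old and New}, Springer, Berlin, 2009.

\bibitem{VK} {\sc Vol'berg, A. L. {\rm and} Konyagin, S. V.}, On measures with the doubling condition, {\it Math. USSR-Izv.} {\bf 30} (1988), 629--638.

\bibitem{Wei} {\sc Wei, G.}, Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups, {\it Bull. Amer. Math. Soc.} {\bf 19} (1988), 311--313.

\end{thebibliography}

\end{document}
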